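\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uv}{\underline{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\,|}

\title{Occupancy words for perpendicular bisectors of non-convex cyclic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perpendicular bisectors of the sides of a cyclic $n$-gon cut the plane into $2n$ sectors, and the numbers of vertices in these sectors form the occupancy word of the polygon. Melotti, Ramassamy and Th\'evenin determined the occupancy words of convex polygons and asked what happens without convexity. We answer this question for all words with letters $0$ and $1$, and for all but an exponentially small fraction of arbitrary words. In particular, the number of occupancy words is asymptotic to $\binom{3n-1}{n}$. We also show that our criterion cannot be extended to all words.
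\end{abstract}

\section{Introduction}

Let $n\geq3$ and consider a polygon $P_1\cdots P_n$ inscribed in the unit circle. The vertices may come in any order around the circle, so the sides may cross. We suppose that the vertices are distinct, that the perpendicular bisectors of the $n$ sides are distinct, and that no bisector contains a vertex. The bisectors meet at the center and bound $2n$ regions, which we number counterclockwise from an arbitrary one. If the $i$th region contains $v_i$ vertices, then $\uv=(v_1,\ldots,v_{2n})$ is the \emph{occupancy word} of the polygon. Which words arise in this way?

For convex polygons the answer is due to Melotti, Ramassamy and Th\'evenin \cite[Theorem~1]{MRT}. They define the \emph{signature} of $\uv$ by $\sigma_i=v_i+v_{i+n}$ for $1\le i\le n$. They prove that $\uv$ comes from a convex polygon if and only if $\uv\in\{0,1\}^{2n}$ and its signature is interlacing, which means that the letters $0$ and $2$ both occur in it and alternate cyclically. There are $3^n-2^{n+1}+1$ such words. The general case is posed as an open question in \cite[Subsection~1.4]{MRT}, and we know of no later work on it.

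We state our characterizations in Subsection~\ref{ss:results} and their enumerative consequences in Subsection~\ref{ss:enum}. Subsection~\ref{ss:discussion} describes the method and what remains open.

\subsection{Characterization results}\label{ss:results}

Throughout, a \emph{word} is a sequence of $2n$ nonnegative integers with sum $n$, indexed modulo $2n$. It is \emph{realizable} if it is the occupancy word of a cyclic polygon, convex or not. This property is invariant under cyclic shifts and reversal. A constant signature is necessarily $(1,\ldots,1)$.

Our first theorem removes the convexity assumption for the words considered in \cite{MRT}.

\begin{theorem}\label{thm:binary}
Let $n\ge3$. A word with letters in $\{0,1\}$ is realizable if and only if its signature is not constant and is not a cyclic shift of $(2,2,0,0)$ or of $(2,1,2,0,0)$.
\end{theorem}

The last two exceptions only concern $n=4$ and $n=5$. To deal with arbitrary letters, we define the \emph{discrepancy} of $\uv$ by
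\[
\Delta=\Delta(\uv)=\max_J\Big(2\sum_{i\in J}v_i-(\#J-1)\Big),
\]
where $J$ runs over the nonempty sets of cyclically consecutive indices.

\begin{theorem}\label{thm:general}
Let $\uv$ be a word of length $2n$.
\begin{itemize}
\item[(i)] If $\uv$ is realizable, then its signature is not constant and $\Delta(\uv)\le n$.
\item[(ii)] If its signature is not constant and $\Delta(\uv)\le n/60$, then $\uv$ is realizable.
\end{itemize}
\end{theorem}

Write exponents for repetitions. The bound in (i) is attained by $1\,0\,1^{n-1}0^{n-1}$, whose signature is interlacing. One would like the conditions in (i) to be sufficient. They are not, even for large $n$, and the range in (ii) is optimal up to the value of the constant.

\begin{proposition}\label{prop:counter}
The following words have non-constant signature and are not realizable.
\begin{itemize}
\item[(i)] For $n=2a$ with $a\ge3$ odd, the word whose nonzero letters are $v_1=v_{3a+1}=\frac{a+1}2$ and $v_{a+1}=v_{2a+1}=\frac{a-1}2$. Its discrepancy is $\frac n2+2$.
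\item[(ii)] For $n=9t$ with $t\geq1$, the word $(3^t\,0^{5t})^3$. Its discrepancy is $\frac{5n}9+1$.
\end{itemize}
\end{proposition}

\subsection{Enumerative results}\label{ss:enum}

There are $\binom{3n-1}{n}$ words of length $2n$, and Theorem~\ref{thm:general}~(ii) applies to almost all of them.

\begin{corollary}\label{cor:enum}
For some constant $c>0$, the number of realizable words of length $2n$ is
\[
\big(1-O(e^{-cn})\big)\binom{3n-1}{n}.
\]
For $n\ge6$, exactly $\binom{2n}{n}-2^n$ of them have all their letters in $\{0,1\}$.
\end{corollary}

Dropping convexity thus raises the exponential growth rate from $3$ to $27/4$.

\subsection{Discussion of the method and open questions}\label{ss:discussion}

\begin{itemize}
\item The signature and the encoding by black and white dots come from \cite{MRT}. In that paper the vertices are given explicit coordinates. Here we first choose the sides combinatorially, and then obtain the positions from Brouwer's theorem. The main difficulty is to prevent regions from collapsing. We do this by averaging and a maximum principle, in the spirit of Tutte's barycentric embeddings \cite{Tutte} and of Floater's treatment of them \cite{Floater}. No result of these three papers is needed in the proofs.
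\item We do not obtain a characterization of all realizable words. The case left open is that of words with a letter greater than $1$ and with $n/60<\Delta\le n$. Proposition~\ref{prop:counter} exhibits two different obstructions in this range.
\item The constant $1/60$ has not been optimized. By Proposition~\ref{prop:counter}~(i), it cannot be replaced by any constant greater than $1/2$. We do not know whether $1/2$ works.
\end{itemize}

\subsection*{Organization of the paper}

Section~\ref{sec:nec} contains all the obstructions. Section~\ref{sec:tools} provides the geometric tools for constructing polygons. We use them to prove Theorem~\ref{thm:binary} in Section~\ref{sec:binary}, and Theorem~\ref{thm:general}~(ii) and Corollary~\ref{cor:enum} in Section~\ref{sec:general}.

\section{Obstructions to realizability}\label{sec:nec}

We fix notation in Subsection~\ref{ss:diagram} and prove Theorem~\ref{thm:general}~(i) in Subsection~\ref{ss:nec}. Subsection~\ref{ss:further} deals with Proposition~\ref{prop:counter} and the two small exceptions in Theorem~\ref{thm:binary}.

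\subsection{Dots and bars}\label{ss:diagram}

Identify the circle with $\R/2\Z$. A \emph{black dot} at position $x\in\R$ represents the point $x$, and a \emph{white dot} at $x$ represents the antipodal point $x+1$. Each vertex is thus represented by dots of alternating colors at all the elements of a coset of $\Z$. A line through the center also determines a coset of $\Z$, at whose elements we draw \emph{bars}. If a side joins two dots at positions $x$ and $y$, the bars of its bisector are at
\begin{equation}\label{eq:bar}
\frac{x+y}2+\Z\quad\text{if the colors agree},\qquad \frac{x+y+1}2+\Z\quad\text{otherwise}.
\end{equation}

The \emph{diagram} of a word $\uv$ is the bi-infinite string obtained by writing, for each $i\in\Z$, $v_i$ black dots and $v_{i+n}$ white dots followed by one bar. A \emph{cluster} is a maximal run of dots and a \emph{block} is a maximal run of bars. We write $|^k$ for a block of $k$ bars. The order of the dots within a cluster carries no information; we fix it so that a shift by $2n$ symbols exchanges the colors. A \emph{factor} is a finite run of consecutive symbols. A \emph{period} is a factor with $2n$ symbols, hence with $n$ dots and $n$ bars.

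To realize $\uv$, it suffices to choose positions for the dots of a period and a Hamiltonian cycle on these dots, in such a way that the bars \eqref{eq:bar}, counted with multiplicity, avoid the dots and interleave with them as in the diagram. Indeed, a small perturbation then separates coinciding bars and coinciding dots.

Read the diagram as a walk with steps $+2$ at black dots, $0$ at white dots and $-1$ at bars. This walk is periodic, and its maximum and minimum differ by $\Delta$. So a factor with $m_\bullet$ black dots, $m_\circ$ white dots and $\kappa$ bars satisfies $|2m_\bullet-\kappa|\le\Delta$, and likewise $|2m_\circ-\kappa|\le\Delta$. Hence
\begin{equation}\label{eq:balance}
|m_\bullet-m_\circ|\le\Delta,\qquad |m_\bullet+m_\circ-\kappa|\le\Delta .
\end{equation}

\subsection{Necessary conditions}\label{ss:nec}

\begin{proof}[Proof of Theorem~\ref{thm:general}~(i)]
Take $t$ consecutive regions containing $m$ vertices. We must show that $2m-(t-1)\le n$, which is clear if $t>n$. If $t\le n$, the regions form a convex sector, and a side with both ends in it is bisected by one of the $t-1$ lines interior to the sector. So at least $2m-(t-1)$ sides have an end in the sector, and the inequality follows.

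If the signature were constant, the dots and bars of a period would have positions $x_1<h_1<\cdots<x_n<h_n<x_1+1$, so that $0<\sum_i(h_i-x_i)<1$. But summing \eqref{eq:bar} over the sides shows that this sum is an integer, because a cycle has an even number of bichromatic sides.
\end{proof}

\subsection{Further obstructions}\label{ss:further}

The next lemma covers both Proposition~\ref{prop:counter}~(i) and the signature $(2,2,0,0)$.

\begin{lemma}\label{lem:two}
Suppose that the signature of $\uv$ has exactly two nonzero letters, that they are equal, and that their indices differ by an odd number. Then $\uv$ is not realizable.
\end{lemma}

\begin{proof}
Here $n$ is even, and a period has the form $U\br^kV\br^{n-k}$, where $k$ is odd and $U,V$ are clusters of equal size. Consider a realization. A side with both ends in the same cluster must be bichromatic. Counting degrees shows that $U$ and $V$ contain the same number $c$ of such inner sides. A side from $U$ to $V$ has its bar in the first block if and only if it is monochromatic. The number of monochromatic sides is even, since $n$ and the number of bichromatic sides are even.

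If $c>0$, take any inner side of $U$ and any inner side of $V$, and let $s<s'$ be the averages of the positions of their ends. Their bars are at $s+\frac12$ and $s'-\frac12$. Each of these belongs to the first block if and only if $s'-s>\frac12$. So either none or all of the $2c$ inner sides contribute to the first block. Hence $k$ is even, a contradiction.
\end{proof}

\begin{lemma}\label{lem:five}
No word with letters in $\{0,1\}$ and signature $(2,1,2,0,0)$ is realizable.
\end{lemma}

\begin{proof}
A suitable period reads $ad\br\,b\br\,ce\br^3$, with $a,b,c$ black and $d,e$ white. Consider a realization, use the same letters for the positions, and set $\alpha=\min(a,d)$ and $\gamma=\max(c,e)<\alpha+1$. A side $pq$ contributes to the final block if and only if it is bichromatic and
\[
2\gamma-1<p+q<2\alpha+1 .
\]
The number of bichromatic sides is even, at least $3$ and at most $4$. So there are four of them, and exactly one, say $pq$, violates these inequalities. Up to a reflection, $p+q>2\alpha+1$. Then $\ell=(p+q-1)/2$ is one of the two single bars, so $a,d<\ell$. Also $p,q>\ell$, because $p,q\le\gamma<\ell+1$.

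Since $2\gamma-1\ge2\ell$, every bichromatic side has an end greater than $\ell$. Thus the neighbors of $d$ are $b$ and $c$, and $\ell<b$. The only monochromatic side accounts for the bar between $b$ and $c$. It cannot be $bc$, which would close a triangle, so it is $ac$. The remaining sides are $ae$ and $eb$, and $pq$ must be $eb$. Adding the inequalities $a+c>2b$ and $b+d>2\gamma-1\ge c+e-1$ gives $a+d>b+e-1=2\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The discrepancies are read off from the definition, and (i) follows from Lemma~\ref{lem:two}. In (ii), the diagram consists of monochromatic groups $G_j$, $j\in\Z$, of alternating colors, separated by blocks of $2t+1$ bars. Each group has $3t$ dots and $t-1$ bars, and $G_{j+3}$ represents the same vertices as $G_j$.

Consider a realization. A side with both ends in a group has its bar inside that group. Any other side joins $G_{j-1}$ to $G_{j+1}$ for a unique $j$ modulo $3$, and we say that it belongs to family $j$. Its bar lies between its ends. Let $L_j$ and $R_j$ count the bars of family $j$ in the blocks just before and just after $G_j$. Then $R_j+L_{j+1}=2t+1$.

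Let $M_j$ be the largest position in $G_j$. If $R_j>0$, then $M_{j-1}+M_{j+1}>2M_j$. As $M_{j+3}=M_j+1$, these three inequalities cannot all hold. So we may assume that $R_0=0$, and hence $L_1=2t+1$. By the symmetric argument, $L_2=0$ or $L_3=0$.

If $L_2=0$, family $1$ has at least $L_1+R_1=4t+2$ sides, none of which meets $G_1$. But at least $6t-(t-1)$ sides meet $G_1$, and there are only $9t$ sides. If $L_3=0$, families $1$ and $2$ have together at least $L_1+R_1+L_2+R_2=6t+3$ sides. But each of them ends at one of the $3t$ vertices represented by $G_0$. Both cases are impossible.
\end{proof}

\section{From graphs to polygons}\label{sec:tools}

In Subsection~\ref{ss:line} we show how to place a graph on the real line so that the midpoints of its edges follow a prescribed pattern. In Subsection~\ref{ss:packets} we assemble such placements into polygons.

\subsection{Placing a graph on a line}\label{ss:line}

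Colors play no role in this subsection. Let $S$ be a finite string that begins and ends with a dot and contains $E\ge1$ bars. The dots of its first and last clusters are the \emph{left} and \emph{right anchors}, and the other dots are \emph{mobile}. Let $r(i)$ be the number of bars before the dot $i$.

Let $G$ be a graph on the dots of $S$ with $E$ edges. A \emph{placement} gives a position $x_i\in\R$ to each dot $i$. We denote by $h_1\le\cdots\le h_E$ the midpoints of the edges, sorted in increasing order, and we set $h_0=-\infty$ and $h_{E+1}=+\infty$. The placement is \emph{faithful} if $h_{r(i)}<x_i<h_{r(i)+1}$ for every $i$.

For a set $I$ of consecutive dots, let $e(I)$ be the number of edges with both ends in $I$, and let $\kappa(I)$ be the number of bars between the first and last dots of $I$. We say that $G$ \emph{fits} $S$ if $e(I)\le\kappa(I)$ for all such $I$. This holds in particular if each edge can be assigned its own bar, lying between its ends. An edge \emph{jumps over} $I$ if it has one end before $I$ and one end after $I$.

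A dot with two neighbors is a \emph{source} if both come after it, and a \emph{sink} if both come before it. A source or sink is \emph{critical} if both its neighbors are mobile. Its \emph{span} consists of its two neighbors and all the dots between them. We call $G$ \emph{untangled} if, for every critical source and every critical sink, the two spans intersect and no edge jumps over their union. This is automatic if there is no critical sink.

Finally, we allow some left anchors to be \emph{tied} to right anchors, in disjoint pairs. In such a pair, the position of the right anchor must exceed that of the left anchor by exactly $1$. Let $\overline G$ be obtained from $G$ by identifying tied dots.

\begin{lemma}[Placement lemma]\label{lem:place}
Suppose that $G$ fits $S$ and is untangled, and that $\overline G$ is a simple graph of maximum degree at most $2$. Then there is $\eps\in(0,\frac12)$ with the following property. Consider the set of anchor positions that respect the ties and put the left anchors in $(-\eps,\eps)$ and the right anchors in $(1-\eps,1+\eps)$. Every nonempty open subset $O$ of this set has an element that extends to a faithful placement with all midpoints in $(\eps,1-\eps)$.
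\end{lemma}

\begin{proof}
\emph{Step 1: a weak solution.} Fix the left anchors within $\eps$ of $0$ and the right anchors within $\eps$ of $1$. By Brouwer's theorem, there are positions in $[-\eps,1+\eps]$ such that
\begin{equation}\label{eq:center}
x_i=\tfrac12\big(h_{r(i)}+h_{r(i)+1}\big)\qquad\text{for every mobile dot }i.
\end{equation}
Take first $\eps=0$. The dots at position $0$ form an initial run $I$, with last dot $i$, and the number of midpoints equal to $0$ is $e(I)\le\kappa(I)=r(i)$. Thus $h_{r(i)+1}>0$, and by \eqref{eq:center} the dot $i$ is not mobile. Hence $r(i)=0$ and $h_1>0$. Similarly $h_E<1$. By compactness, we can now fix $\eps>0$ so small that all the solutions considered in \eqref{eq:center} have their midpoints in $(\eps,1-\eps)$.

Call a dot $i$ \emph{free} if $h_{r(i)}<x_i<h_{r(i)+1}$, and \emph{stuck} if $h_{r(i)}=x_i=h_{r(i)+1}$. Call a placement \emph{regular} if its anchor positions belong to $O$, its midpoints lie in $(\eps,1-\eps)$, and every dot is free or stuck. We have just seen that regular placements exist. Choose one, $x$, with as many distinct midpoints as possible. Its anchors are free. Assume for contradiction that some dot is stuck.

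\emph{Step 2: sites.} Call the position $y$ of a stuck dot a \emph{site}, and say that an edge is \emph{at} $y$ if its midpoint is $y$. The dots with position $y$ are all stuck, and they form a union $I$ of consecutive clusters. There are at least $\kappa(I)+2$ edges at $y$, of which at most $\kappa(I)$ have both ends in $I$. So at least two edges at $y$ have one end strictly on each side of $y$. These edges jump over $I$.

\emph{Step 3: perturbation.} Let $u$ be a free vertex of $\overline G$. Give velocity $\xi=1$ to the one or two dots representing $u$, and velocity $0$ to the other free dots. For any choice of velocities in $[0,1]$ for the stuck dots, give each edge the mean velocity of its ends. Order the edges by midpoint, breaking ties by velocity, and let $\eta_j$ be the velocity of the $j$th edge. Then $\eta_j$ is continuous in $\xi$, and for small $t>0$ the sorted midpoints of $x+t\xi$ are the numbers $h_j+t\eta_j$. By Brouwer's theorem we can arrange that $\xi_i=\frac12(\eta_{r(i)}+\eta_{r(i)+1})$ for every stuck dot $i$. We call this \emph{pushing} $u$. The placement $x+t\xi$ is regular for small $t>0$, so the choice of $x$ implies that
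\begin{equation}\label{eq:rigid}
\text{all the edges and all the dots at a given site have the same velocity.}
\end{equation}

\emph{Step 4: free ends of edges at sites.} Let $u$ be a free end of an edge at a site. We claim that $u$ has two neighbors in $G$, and that they are stuck at a common site.

Push $u$. The largest velocity $M$ of a site is positive. Let $y$ be the rightmost site with velocity $M$, and take two edges at $y$ given by Step~2. Suppose that one of them is not incident to $u$ in $\overline G$. Its ends have velocity at most $M$, hence exactly $M$ by \eqref{eq:rigid}. Its right end is then stuck at a site of velocity $M$ to the right of $y$, which is impossible. So the two edges are $uz$ and $uz'$, with $z\ne z'$ in $\overline G$.

If $z$ and $z'$ were both free, pushing $z$ would give these edges the velocities $\frac12$ and $0$, contrary to \eqref{eq:rigid}. So we may assume that $z$ is stuck, and thus $x_z\in(\eps,1-\eps)$. No dot is at distance $1$ from $x_z$. As the two edges have the same midpoint, they must therefore use the same dot representing $u$, and $x_z=x_{z'}$. This proves the claim.

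\emph{Step 5: conclusion.} By Step~2, some edge at the leftmost site has its left end strictly to the left of that site. This end is free, so by Step~4 it is a critical source whose span lies at a single site. Similarly, the rightmost site yields a critical sink whose span lies at a single site. The two spans intersect, so they lie at the same site. By Step~2 an edge jumps over their union, contradicting the assumption that $G$ is untangled.
\end{proof}

\subsection{Assembling packets}\label{ss:packets}

We return to the diagram of a word $\uv$. A \emph{segment} is a factor that begins and ends with a complete cluster. A segment $U$ is a \emph{packet of type} $(b,w)$ if its dots carry a spanning graph that
\begin{itemize}
\item is a disjoint union of $b$ paths of black dots and $w$ paths of white dots,
\item has as many edges as $U$ has bars, and admits a faithful placement.
\end{itemize}
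A path may be a single dot. In particular a cluster is a packet, all of whose placements count as faithful. Faithful placements form an open set that is stable under increasing affine maps, so a packet can be placed in any neighborhood of any point.

Let $U_\bullet$ and $U_\circ$ be the two color classes of $U$. We shall often join packets as follows. Take a connected multigraph whose vertices are color classes of packets, or individual dots counted as one path each, in which the degree of each vertex is twice its number of paths. An Euler tour visits each vertex once per path. Replacing the visits by the paths produces a cycle through all the dots.

Let $UV$ be a period in which $U$ is a packet. Form the string $S$ consisting of the dots of $U$ without its bars, then $V$, then the dots of the next copy of $U$, again without bars. Tie each left anchor to its copy, which has the opposite color. A \emph{closing graph} is a graph on $S$ with monochromatic edges which, after identification of tied dots, completes the paths of $U$ into a Hamiltonian cycle. An edge ending at a left anchor is attached to the class of $U$ of its own color, and an edge ending at a right anchor is attached to the other class. In particular a \emph{through edge}, from a left anchor to a right anchor, joins $U_\bullet$ to $U_\circ$.

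\begin{lemma}\label{lem:close}
If some closing graph fits $S$ and is untangled, then $\uv$ is realizable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:place}, taking for $O$ the set of faithful placements of $U$ inside $(-\eps,\eps)$. The dots and bars of $U$ then appear correctly in $(-\eps,\eps)$, and those of $V$ appear correctly in $(\eps,1-\eps)$.
\end{proof}

For parity reasons a single packet will not always be enough, and we need two more constructions.

\begin{lemma}\label{lem:odd}
The word $\uv$ is realizable if, for some $i,j,k\ge0$, it has a period of one of the following forms:
\begin{itemize}
\item[(A)] $U\br^{2i+3}\,V\br^{2j+3}\,W\br^{2k+1}$, where $U$, $V$, $W$ are packets of respective types $(i+1,k+1)$, $(i+j+2,1)$ and $(j+k+1,1)$;
\item[(B)] $U\br\,p\br\,q\br\,V\br^{2i+3}$, where $p$ is a black dot, $q$ is any dot, and $U$, $V$ are packets of respective types $(i+1,1)$ and $(1,i+1)$.
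\end{itemize}
\end{lemma}

\begin{proof}
In case (A), place $U,V,W$ very close to $0$, $0.4$, $0.65$ and use the following multigraph. The last row gives the approximate position of the bars modulo $1$, computed from \eqref{eq:bar}.
\[
\begin{array}{c|ccc|ccc|cc}
\text{edge}&V_\circ W_\bullet&V_\bullet W_\circ&U_\bullet V_\bullet&U_\bullet U_\circ&V_\bullet W_\bullet&V_\circ W_\circ&U_\circ V_\bullet&U_\circ W_\bullet\\ \hline
\text{copies}&1&1&2i+1&1&2j+1&1&1&2k\\
\text{bar}&0.025&0.025&0.2&0.5&0.525&0.525&0.7&0.825
\end{array}
\]
In case (B), place $U,p,q,V$ very close to $0$, $0.05$, $0.2$, $0.51$ and use
\[
\begin{array}{c|ccccc}
\text{edge}&V_\bullet V_\circ&qU_\bullet\text{ and }qU_\circ&pV_\bullet&pU_\circ&U_\bullet V_\circ\\ \hline
\text{copies}&1&1\text{ each}&1&1&2i+1\\
\text{bar}&0.01&0.1\text{ and }0.6\text{, in some order}&0.28&0.525&0.755
\end{array}
\]
Both multigraphs are connected and have the required degrees, so they yield Hamiltonian cycles. Each gap receives the prescribed number of bars.
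\end{proof}

\section{Realizing words with letters $0$ and $1$}\label{sec:binary}

The necessity in Theorem~\ref{thm:binary} follows from Theorem~\ref{thm:general}~(i) and Lemmas~\ref{lem:two} and~\ref{lem:five}. For the converse, we build packets in Subsection~\ref{ss:strands} and close them up in Subsection~\ref{ss:binaryproof}.

Fix a word with letters in $\{0,1\}$ and non-constant signature. Each cluster is a single dot or a \emph{pair} of dots of different colors. Define the \emph{height} along the diagram by steps $+1$ at dots and $-1$ at bars. It is periodic, and we normalize its minimum to be $0$. Its maximum $\omega$ is at least $2$, since there is a pair.

\subsection{Strands}\label{ss:strands}

We build graphs by reading a string from left to right. We keep a fixed collection of \emph{strands}, at least one of each color, each of which is \emph{busy} or \emph{idle}. A dot is appended to an idle strand of its color, which becomes busy. A bar is assigned to a busy strand, which becomes idle. Consecutive dots of a strand are joined by an edge. In this way each edge gets its own bar, lying between its ends. The evolution of the number of busy strands does not depend on our choices.

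\begin{lemma}\label{lem:read}
Consider a string that starts with a bar and whose clusters are single dots or pairs. If the resulting count of busy strands stays between $0$ and the total number of strands, then the whole string can be read.
\end{lemma}

\begin{proof}
At a bar, if some color occurring in the next cluster has no idle strand, choose a strand of that color. Otherwise choose any busy strand. This rule can only fail at a pair preceded by a single bar, before which all strands were busy. But then the count would exceed the number of strands after the pair.
\end{proof}

\begin{lemma}\label{lem:binpacket}
Let $U$ be a segment ending at height $\omega$.
\begin{itemize}
\item[(i)] If $U$ starts at height $0$, it is a packet of type $(b,w)$ for all $b,w\ge1$ with $b+w=\omega$.
\item[(ii)] If $U$ starts at height $1$ and $\omega=2k+1$, it is a packet of type $(k,k)$.
\end{itemize}
\end{lemma}

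\begin{proof}
If $U$ has no bar, it is a pair and there is nothing to prove. In (i), start with $b$ black and $w$ white strands, all empty and idle. In (ii), start with $k+1$ such strands of the color of the first dot and $k$ of the other color, and append the first dot to two strands at once. These two strands will form a single path.

In both cases the first cluster can be read, and from then on the number of busy strands equals the height. So Lemma~\ref{lem:read} applies to the rest of $U$. All strands end up busy, so none is empty and each bar belongs to an edge. The resulting graph fits $U$ and has no sink, and we conclude by Lemma~\ref{lem:place}.
\end{proof}

\subsection{Closing the polygon}\label{ss:binaryproof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:binary}]
\emph{Case 1: $\omega=2k$.} Choose a period $UV$ in which $U$ goes from height $0$ to height $\omega$. Then $U$ is a packet of type $(k,k)$. Read $V$ with $k$ strands of each color, which start at left anchors and are initially busy. They all end up idle, and we terminate them at right anchors. We choose the anchors so that the following are traversed cyclically, each strand from left to right: a black path of $U$, a black strand, a white path of $U$, a white strand, and so on. This gives a closing graph that fits. It has no sink, because each path of $U$ has only one of its ends attached as a right anchor. Lemma~\ref{lem:close} applies.

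From now on $\omega=2k+1$.

\emph{Case 2: some factor $V$ goes from height $\omega$ to height $0$, contains a dot, and never returns to height $\omega$.} Complete it into a period $UV$. The first dot $p$ of $V$, which we may take to be black, is preceded by at least two bars of $V$. Delete $p$ and the first two bars of $V$, and read what remains with $2k$ busy strands as in Case~1. The count of busy strands equals the height plus one before the place of $p$, and equals the height afterwards. So it stays in $[0,2k]$. In particular the remaining string starts with a bar, and Lemma~\ref{lem:read} applies.

Now $U$ is a packet of type $(k+1,k)$. Form the cycle of Case~1, and just before one black strand insert $p$ followed by the extra black path of $U$. The two edges of $p$ go to left anchors and are assigned the two deleted bars. The only sink of this closing graph is $p$, which is not critical. Lemma~\ref{lem:close} applies again.

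\emph{Case 3: neither the word nor its reversal is in Case~2.} Then the visits to heights $0$ and $\omega$ alternate, and each descent from $\omega$ to $0$ is a block $|^{2k+1}$. Call the segments between these blocks \emph{ascents}. Their intermediate heights lie in $[1,2k]$, so each ascent starts with a pair followed by exactly one bar.

Suppose that $k\ge2$. Let $V$ consist of a block $|^{2k+1}$, the next pair and the next bar, and complete it into a period $UV$. By Lemma~\ref{lem:binpacket}~(ii), $U$ is a packet of type $(k,k)$. Join each dot of the pair to two left anchors, and assign the first four bars of $V$ to these edges. Assign the other $2k-2>0$ bars to through edges. Each class of $U$ has degree $2k$, so an Euler tour gives a closing graph. It fits and has no critical sink, and Lemma~\ref{lem:close} applies.

Suppose that $k=1$ and that there are at least two ascents per period. Let $V$ be an ascent and let $W$ be the first pair of the next ascent. We get a period $U\br^3\,V\br^3\,W\br$ in which $U$ goes from height $1$ to height $3$. By Lemma~\ref{lem:binpacket}, it has the form (A) of Lemma~\ref{lem:odd}, with all parameters zero.

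Finally, suppose that $k=1$ and that there is one ascent per period. The signature is then a cyclic shift of $(2,1^t,2,0,0)$. The values $t=0$ and $t=1$ are excluded by hypothesis. For $t\ge2$, let $U$ be the first pair of an ascent, $p$ and $q$ the next two dots, and $V$ the remaining segment, which goes from height $1$ to height $3$. Shifting by a period if necessary, $p$ is black. This is the form (B) of Lemma~\ref{lem:odd} with $i=0$.
\end{proof}

\section{Realizing words of small discrepancy}\label{sec:general}

We show in Subsection~\ref{ss:long} that long segments with suitable ends are packets. We deduce Theorem~\ref{thm:general}~(ii) in Subsection~\ref{ss:cut}, and Corollary~\ref{cor:enum} in Subsection~\ref{ss:count}.

\subsection{Long packets}\label{ss:long}

The \emph{drop} of a factor is its number of bars minus twice its number of dots. A segment is \emph{admissible} if none of its prefixes and none of its suffixes has positive drop.

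\begin{lemma}\label{lem:long}
Let $U$ be an admissible segment with $N\ge18\Delta$ dots and $E$ bars. Let $b,w\ge1$ satisfy $b+w=N-E$. Then $U$ is a packet of type $(b,w)$, in which every path has at least two dots.
\end{lemma}

\begin{proof}
Cut $U$ into a left and a right half, each with at least $9\Delta$ dots. By \eqref{eq:balance}, each half has at least $4\Delta$ dots of each color, and $b,w\le\Delta$.

Within each half, join every black dot to the $\Delta$th next black dot. This gives increasing paths $X_1,\ldots,X_\Delta$ on the left and $Y_1,\ldots,Y_\Delta$ on the right, each with at least four dots. Join the first dot of $X_j$ to the first dot of $Y_j$, and the last dot of $X_j$ to the last dot of $Y_{j+1}$, with indices modulo $\Delta$. The result is a single cycle. Deleting the second edge of each of $X_1,\ldots,X_b$ leaves $b$ paths, none of which is a single dot. Do the same with the white dots, with $w$ in place of $b$.

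We obtain a graph $G$ with $E$ edges. Its sources are the first $\Delta$ dots of each color, and its sinks are the last $\Delta$ dots of each color. No two of these dots are adjacent. By Lemma~\ref{lem:place}, it remains to check that $G$ fits $U$ and is untangled.

\emph{The graph fits.} Let $I$ be a set of consecutive dots, of which $m_\bullet$ are black and $m_\circ$ are white. If all the dots outside $I$ are sources or sinks, then $e(I)=E-2(N-\#I)$, and this is at most $\kappa(I)$ by admissibility.

Otherwise $I$ misses all the sources or all the sinks of one color, say black. The ranks of two adjacent black dots, among the black dots, differ by at least $\Delta$. If $I$ has no black source, then each black dot of $I$ has at most one later neighbor in $I$, and the last $\Delta$ have none. The case of sinks is symmetric. So $I$ contains at most $\max(0,m_\bullet-\Delta)$ black edges. If $m_\bullet\ge\Delta$, we get $e(I)\le\#I-\Delta$. If $m_\bullet<\Delta$, then $m_\circ<2\Delta$ by \eqref{eq:balance}. In that case $I$ also misses all the white sources or all the white sinks, and $e(I)\le\max(0,m_\circ-\Delta)$. In both cases $e(I)\le\kappa(I)$ by \eqref{eq:balance}.

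\emph{The graph is untangled.} Take a source and a sink. Each has one neighbor in each half, so their spans intersect. One neighbor of the source is among the first $2\Delta$ dots of its color, so by \eqref{eq:balance} it is preceded by at most $3\Delta$ dots of either color. Hence the span of the source contains the last dots of all the paths $X_j$, of both colors. Symmetrically, the span of the sink contains the first dots of all the paths $Y_j$. Every edge between the two halves ends at one of these dots, so no edge jumps over the union of the spans.
\end{proof}

\subsection{Choosing where to cut}\label{ss:cut}

\begin{proof}[Proof of Theorem~\ref{thm:general}~(ii)]
Call a factor \emph{mixed} if it begins and ends with a bar and contains a dot. By \eqref{eq:balance}, a factor with $m$ dots and drop $\delta$ satisfies $m+\delta\le\Delta$.

\emph{Case 1: some mixed factor has drop at least $2$, or some block has even size.} In the first situation, let $V$ be a mixed factor of maximal drop. Otherwise let $V$ be a block of even size. In both situations $V$ has drop $\delta\ge2$, and no mixed factor has a larger drop. Let $m$ be its number of dots, so that it has $2m+\delta$ bars.

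The factor $V$ has at most $3\Delta$ symbols, and it is preceded and followed by dots. So we can complete it into a period $UV$, where $U$ is a segment with $n-m\ge18\Delta$ dots, and with $m+\delta$ more dots than bars. This segment is admissible. Indeed, a prefix of $U$ with positive drop could be trimmed to end with a bar and appended to the preceding copy of $V$, giving a mixed factor of larger drop. The same holds for suffixes.

Give two half-edges to each dot of $V$, and number them $1,\ldots,2m$ from left to right. For $0\le\lambda\le2m$, consider the following edges:
\begin{itemize}
\item each half-edge $t\le\lambda$ is joined to a left anchor and is assigned the $t$th bar of $V$;
\item each half-edge $t>\lambda$ is joined to a right anchor and is assigned the $(t+\delta)$th bar;
\item the remaining $\delta$ bars are assigned to through edges.
\end{itemize}
We want each bar to lie between the ends of its edge, and the degree of $U_\bullet$ to be even. If $m=0$, both hold because $\delta$ is even.

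If $m\ge1$, let $r$ be the number of bars before the last cluster of $V$, and let $\lambda_0=\min(r,2m)\geq1$. We check that the first requirement holds for both $\lambda=\lambda_0-1$ and $\lambda=\lambda_0$. A prefix of $V$ that ends with a complete cluster other than the last has nonnegative drop, because the rest of $V$ is mixed. So a half-edge $t$ outside the last cluster is preceded by at least $t$ bars, and in particular $t<\lambda_0$. In the last cluster, a half-edge $t\le\lambda_0$ comes after the $t$th bar, since $t\le r$. A half-edge $t\ge\lambda_0$ comes before the $(t+\delta)$th bar, since $r<2m+\delta$ gives $r<\lambda_0+\delta$. Passing from one value of $\lambda$ to the other moves one edge between $U_\bullet$ and $U_\circ$, so one of the two values also meets the second requirement.

The degrees of $U_\bullet$ and $U_\circ$ are now $2b$ and $2w$, with $b+w=m+\delta$. The through edges ensure that $b,w\ge1$ and that the multigraph is connected. Apply Lemma~\ref{lem:long} with this type, and choose the anchors by an Euler tour. We obtain a closing graph that fits. Its anchors have degree at most $1$, because no path of $U$ is a single dot, and its mobile dots are adjacent only to anchors. So it has no critical sink, and Lemma~\ref{lem:close} applies.

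\emph{Case 2: all blocks are odd and all mixed factors have drop at most $1$.} Consider a cluster of $m$ dots between blocks of sizes $k$ and $k'$. We have $k+k'-2m\le1$, hence $k+k'\le2m$ by parity. Summing over a period shows that
\begin{equation}\label{eq:centered}
m=\tfrac12(k+k')\qquad\text{for every cluster.}
\end{equation}
It follows that every segment is admissible. It also follows that a segment lying between blocks of sizes $k$ and $k'$ has $\frac12(k+k')$ more dots than bars. So by Lemma~\ref{lem:long}, the segments in a period of the shape (A) or (B) are packets of the types required in Lemma~\ref{lem:odd}, provided that each has at least $18\Delta$ dots.

As the signature is not constant, some block $\beta$ has at least three bars. Let $\beta_1,\beta_2,\beta_3$ be the first three blocks after $\beta$ that are separated from it by at least $18\Delta$ dots. Clusters have at most $\Delta$ dots, so each $\beta_s$ is separated from $\beta$ by fewer than $21\Delta$ dots. Since $n\ge60\Delta$, it is separated from the next copy of $\beta$ by more than $39\Delta$ dots.

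If some $\beta_s$ has at least three bars, cut the segment between $\beta_s$ and the next copy of $\beta$ at a third block, leaving at least $18\Delta$ dots on each side. This gives a period of the form (A). Otherwise $\beta_1,\beta_2,\beta_3$ are single bars, and by \eqref{eq:centered} they enclose two single dots $p$ and $q$. Shifting by a period if necessary, $p$ is black, and we have a period of the form (B). Lemma~\ref{lem:odd} concludes the proof.
\end{proof}

\subsection{Counting realizable words}\label{ss:count}

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
Let $Z_1,\ldots,Z_{2n}$ be independent, with $\mathbb P(Z_i=j)=2\cdot3^{-j-1}$ for $j\ge0$. They have mean $\frac12$. Conditionally on $\sum_iZ_i=n$, they form a uniformly random word. The conditioning event has probability $\binom{3n-1}{n}(4/27)^n$, which is of order $n^{-1/2}$ by Stirling's formula.

For each of the at most $4n^2$ cyclic intervals $J$, the sum $\sum_{i\in J}(2Z_i-1)$ has at most $2n$ independent centered terms with exponential tails. By Chernoff's bound, it exceeds $n/60-1$ with probability $O(e^{-c'n})$, for some absolute constant $c'>0$. So the words with $\Delta>n/60$ form an exponentially small fraction of all words. So do the $2^n$ words with constant signature. The first statement now follows from Theorem~\ref{thm:general}~(ii), and the second from Theorem~\ref{thm:binary}.
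\end{proof}

\end{document}
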